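\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\rank}{\operatorname{rank}}

\title[Composition length and global dimension]
{Composition length and the global dimension\\ of finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the global dimension of a finite ring is either infinite or
bounded by a function of the composition length of the ring. The bound does
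not depend on the characteristic or on the residue fields. It also holds for
finite-dimensional algebras whose simple modules have abelian extensions of
the base field as endomorphism rings, and there is a similar bound for
projective dimensions of modules. The proof expresses the bar complexes of
infinitely many rings through the translates of finitely many variables under
commuting shifts, and applies the basis theorem for partial difference
polynomials.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Schofield~\cite{Sch} proved that the global dimension of a finite-dimensional
algebra, when finite, is bounded by a function of its vector space dimension;
see also the closely related work of Jensen and Lenzing~\cite{JL}. Examples of
Green and of Kirkman and Kuzmanovich show that neither the number of simple
modules nor the Loewy length gives such a bound. These results are surveyed by
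Happel and Zacharia~\cite{HZ}.

For an artinian ring, the natural substitute for the dimension is the
composition length, and one may ask whether it bounds the global dimension.
Schofield's theorem does not answer this even for finite rings. A finite ring
need not contain a field, and when it does, its length does not control its
dimension. For instance, if $\sigma$ is the Frobenius automorphism, then
$\F_{p^f}[x;\sigma]/(x^2)$ has length $2$. For $f\ge2$ it has dimension $2f$
over its center, and it acquires $f$ simple modules over a splitting field.
Rings of a given length therefore do not lie in finitely many varieties of
algebra structures.

In this paper, we answer the question for all finite rings and for a class of
algebras that contains all split algebras. We know of no earlier bound of this
kind. We do not settle the question for arbitrary artinian rings, or even for
arbitrary Artin algebras.

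\begin{theorem}\label{thm:main}
For every $\ell\ge1$ there is an integer $N(\ell)$ with the following property.
Let $R$ be
\begin{enumerate}
\item[(a)] a finite ring, or
\item[(b)] a finite-dimensional algebra over a field $k$ such that the
endomorphism ring of every simple module is an abelian Galois field extension
of $k$.
\end{enumerate}
Suppose that $R_R$ has length at most $\ell$. Then every right $R$-module $M$
of length at most $\ell$ satisfies
\[
 \pd M\le N(\ell)\qquad\text{or}\qquad \pd M=\infty.
\]
In particular, $\gldim R\le N(\ell)$ or $\gldim R=\infty$.
\end{theorem}

We follow Schofield's strategy of combining semicontinuity with a chain
condition. The chain condition used here is the Ritt--Raudenbush basis theorem,
in its form for several commuting operators; see~\cite[Chapter~3]{Cohn} for one
operator and~\cite[Section~2.5]{Levin} for several. The main task is to place
rings with different characteristics and Galois groups over a single ring of
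difference polynomials.

Rings are associative and have an identity, and $J$ denotes the Jacobson radical
of $R$. Complexes and differential graded (dg) algebras are graded
homologically. For a finite field $K$ of characteristic $p$, we write $W(K)$ for
the unramified extension of $\Z_p$ with residue field $K$.

In Section~\ref{sec:models}, we replace $R$ and $M$ by torsion-free models of
bounded rank. In Section~\ref{sec:graphs}, we describe their bar complex by a
weighted graph with an abelian group action, and show that any sequence of such
graphs of bounded size has a subsequence with a common covering. In
Section~\ref{sec:bound}, we apply the basis theorem and prove
Theorem~\ref{thm:main}.

\section{Torsion-free models and the bar complex}
\label{sec:models}

Let $R$ and $M$ be as in Theorem~\ref{thm:main}. Passing to a direct factor or to
the basic ring does not increase the lengths involved. We may therefore assume
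that $R$ is basic and, in case~(a), that its order is a power of a prime $p$.
Then
\[
 R/J=k_1\times\dots\times k_r,\qquad r\le\ell,
\]
where the $k_i$ are fields.

In case~(a), put $k=\F_p$. In both cases, let $K$ be the compositum of the $k_i$
in an algebraic closure of $k$. The group $\Gamma=\operatorname{Gal}(K/k)$ is
abelian. Put
\[
 (\mathfrak o,\ O,\ S_i)=
 \begin{cases}
 (\Z_p,\ W(K),\ W(k_i))&\text{in case (a)},\\
 (k,\ K,\ k_i)&\text{in case (b)},
 \end{cases}
 \qquad S=S_1\times\dots\times S_r.
\]
The group $\Gamma$ acts on $O$. An \emph{$S$-lattice} is a finitely generated
right $S$-module that is torsion-free over $\mathfrak o$. It is a direct sum of
copies of the $S_i$, and we call the number of summands its \emph{rank}.
Bimodules are central over $\mathfrak o$, and their rank is taken on the right.

\begin{lemma}\label{lem:coefficient}
The quotient map $S\to R/J$ lifts to a homomorphism of $\mathfrak o$-algebras
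$S\to R$.
\end{lemma}

\begin{proof}
This is classical. In case~(b), it is Wedderburn's principal theorem. In
case~(a), lift the primitive idempotents of $R/J$ to orthogonal idempotents
$f_1,\dots,f_r$ with sum $1$, and put $q_i=|k_i|$. The kernel of
$(f_iRf_i)^\times\to k_i^\times$ is a $p$-group, so a generator of $k_i^\times$
lifts to an element of order $q_i-1$. The subring of $f_iRf_i$ generated by this
element is local with residue field $k_i$. It is a quotient of
$\Z_p[T]/(T^{q_i-1}-1)$, which is a product of unramified extensions of $\Z_p$.
Hence it is a quotient of $W(k_i)$.
\end{proof}

We fix such a lift.

\begin{lemma}\label{lem:model}
There are a dg $\mathfrak o$-algebra $A=(A_1\to A_0)$ with a homomorphism
$S\to A_0$, a right dg $A$-module $P=(P_1\to P_0)$, and quasi-isomorphisms
$A\to R$ of dg algebras under $S$ and $P\to M$ of dg $A$-modules, such that
$A\oplus P$ is an $S$-lattice whose rank is bounded in terms of $\ell$.
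\end{lemma}

\begin{proof}
Simple $R$-modules remain simple over $S$, so lengths over $R$ and over $S$
agree. In case~(b), take $A=R$ and $P=M$.

In case~(a), the ring $S\otimes_{\Z_p}S$ is a product of unramified extensions
of $\Z_p$. Let $V\to J$ be a projective cover over this ring. Then
$V/pV\cong J/pJ$, so $V$ is a lattice of rank at most $\ell$. For every
$S$-lattice $L$, the module $L\otimes_SV$ is a lattice of rank at most
$\ell\cdot\rank L$. Thus the truncated tensor ring
\[
 A_0=S\oplus V\oplus V^{\otimes_S2}\oplus\dots\oplus V^{\otimes_S(\ell-1)}
\]
is a lattice of rank bounded in terms of $\ell$. Since $J^\ell=0$, there is a
surjective ring homomorphism $A_0\to R$. Let $A_1$ be its kernel. Choose a
surjection from $P_0=A_0^\ell$ onto $M$, and let $P_1$ be its kernel.

Take the inclusions as differentials. Products of total degree at most one are
the given ones; this makes sense because $A_1$ is an ideal and
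$P_0A_1\subseteq P_1$. Products of two elements $u,a$ of degree one are zero,
and the Leibniz rule holds for them because $(du)a-u(da)=0$. Finally,
$\rank A_1\le\rank A_0$ and $\rank P_1\le\rank P_0$.
\end{proof}

Consider the unnormalized bar complex
\begin{equation}\label{eq:bar}
 B=\bigoplus_{h\ge0}P\otimes_S(A[1])^{\otimes_Sh}\otimes_SR/J.
\end{equation}
Its differential is a signed sum of operations of three kinds: applying $d$ to
one factor, multiplying two adjacent factors from $P$ and $A$, and letting the
last factor $A$ act on $R/J$. The signs depend only on the position of the
operation and on the degrees of the factors.

\begin{lemma}\label{lem:tor}
If $M\ne0$ and $n\ge0$, then $H_n(B)\ne0$ if and only if $n\le\pd M$.
\end{lemma}

\begin{proof}
If the last factor $R/J$ in~\eqref{eq:bar} is replaced by $A$, we obtain the
standard bar resolution, which is quasi-isomorphic to $P$. Each
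$P\otimes_S(A[1])^{\otimes_Sh}$ is a bounded complex of projective right
$S$-modules. Filtering by $h$, we see that replacing this last factor $A$ by $R$
does not change the homology. The resulting complex consists of projective
$R$-modules in nonnegative degrees, so it is a projective resolution of $M$.
Hence $H_n(B)=\Tor^R_n(M,R/J)$. This module is the top of the $n$th term of a
minimal projective resolution of $M$.
\end{proof}

\section{Weighted graphs and their coverings}
\label{sec:graphs}

Let $G$ be an abelian group. By a \emph{$G$-graph} we mean a $G$-set $X$ of
vertices, a $G$-set $E$ of edges, equivariant source and target maps
$s,t\colon E\to X$, an invariant function $\deg\colon E\to\{0,1\}$, and a
distinguished $G$-fixed vertex $*$ at which no edge ends. The graph has
\emph{size at most $c$} if $X$ has at most $c$ orbits and at most $c$ edges end
at each vertex. All our graphs have finite size.

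A \emph{cell} ending at a vertex $y$ is one of the following:
\begin{itemize}
\item a \emph{loop} $(a)$, where $s(a)=t(a)=y$;
\item a \emph{bigon} $(a;b)$, where $s(a)=s(b)$ and $t(a)=t(b)=y$;
\item a \emph{triangle} $(a,b;e)$, where $s(a)=s(e)$, $t(a)=s(b)$, and
$t(b)=t(e)=y$.
\end{itemize}
Only finitely many cells end at each vertex, so there are finitely many
$G$-orbits of cells.

Let $w$ be a function from the set of cells to a commutative ring $C$. For a
vertex $y\ne*$, let $B_n(y)$ be the free $C$-module on the paths
$(a_0,\dots,a_h)$ from $*$ to $y$ with $h+\sum_i\deg a_i=n$. There are finitely
many such paths. Define
\[
 \partial_n(y,w)\colon B_n(y)\longrightarrow B_{n-1}(y)
\]
as the signed sum of those of the following operations that lower $n$ by one:
\begin{itemize}
\item replace $a_i$ by $b$, with coefficient $w(a_i;b)$;
\item replace $a_i,a_{i+1}$ by $e$, with coefficient $w(a_i,a_{i+1};e)$;
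\item delete $a_h$ if it is a loop, with coefficient $w(a_h)$.
\end{itemize}
The signs are those of the bar differential. Every matrix entry of
$\partial_n(y,w)$ is an integral linear combination of values of $w$, with
coefficients depending only on the graph. For an arbitrary $w$, these maps need
not form a complex.

\begin{lemma}\label{lem:graph}
Let $R$, $M\ne0$, $K$, and $\Gamma$ be as in Section~\ref{sec:models}. There are
a $\Gamma$-graph of size bounded in terms of $\ell$ and a $\Gamma$-equivariant
function $w$ from its cells to $K$ such that the maps $\partial_n(y,w)$ form a
complex $B(y)$ for every $y\ne*$. If $y_1,\dots,y_r$ represent the orbits of
vertices other than $*$, then
\begin{equation}\label{eq:detect}
 H_n\Bigl(\bigoplus_{j=1}^rB(y_j)\Bigr)\ne0
 \quad\Longleftrightarrow\quad 0\le n\le\pd M.
\end{equation}
\end{lemma}

\begin{proof}
Let $X'$ be the set of $\mathfrak o$-algebra homomorphisms $S\to O$. It has $r$
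orbits under $\Gamma$, and
\[
 S\otimes_{\mathfrak o}O=\prod_{x\in X'}Oe_x,
\]
where $\Gamma$ permutes the idempotents $e_x$. Put $X=X'\cup\{*\}$.

The factors $S_\omega$ of $S\otimes_{\mathfrak o}S$ are fields or discrete
valuation rings, and they correspond to the $\Gamma$-orbits $\omega$ on
$X'\times X'$. The components of $A_0$ and $A_1$ over $S_\omega$ are
torsion-free, and hence free. Choose bases for them. As $a$ runs over these bases
and $(x,y)$ runs over the corresponding orbit $\omega$, the elements
$e_x(a\otimes1)e_y$ form an $O$-basis of $A\otimes_{\mathfrak o}O$ that is
permuted by $\Gamma$. We regard such an element as an edge from $x$ to $y$.

In the same way, bases of the components of $P_0$ and $P_1$ over the $S_j$ give
an $O$-basis of $P\otimes_{\mathfrak o}O$ that is permuted by $\Gamma$ and
consists of elements $(u\otimes1)e_y$. We regard such an element as an edge from
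$*$ to $y$. The degree of an edge is its homological degree. If $y$ factors
through $S_j$, then the number of edges ending at $y$ is the rank of the
$S_j$-component of $A\oplus P$. By Lemma~\ref{lem:model}, the size of the graph
is bounded in terms of $\ell$.

Let $w(a;b)$ be the coefficient of $b$ in $da$, and let $w(a,b;e)$ be the
coefficient of $e$ in $ab$, both reduced from $O$ to $K$. The ring
$(R/J)\otimes_{\mathfrak o}O=\prod_{y\in X'}Ke_y$ is commutative, so a basis
element of $A\otimes_{\mathfrak o}O$ maps to zero in it unless it is a loop. For
a loop $a$ at $y$, write its image as $w(a)e_y$. The function $w$ is equivariant
because all these operations are defined over $\mathfrak o$.

By construction,
\[
 B\otimes_{\mathfrak o}O=\bigoplus_{y\in X'}B(y),
\]
and $\Gamma$ permutes the summands semilinearly. Since $O$ is free over
$\mathfrak o$, Lemma~\ref{lem:tor} gives~\eqref{eq:detect}.
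\end{proof}

Let $\widetilde Q$ be a $G$-graph and $Q$ a $\Gamma$-graph. A \emph{covering}
consists of a homomorphism $\rho\colon G\to\Gamma$ and a $\rho$-equivariant,
degree-preserving map of graphs $\pi\colon\widetilde Q\to Q$ with the following
properties:
\begin{enumerate}
\item[(i)] $\pi(*)=*$, and $\pi$ induces a bijection on orbits of vertices;
\item[(ii)] for every vertex $y$, the edges ending at $y$ map bijectively to the
edges ending at $\pi(y)$;
\item[(iii)] for every vertex $y$, each cell ending at $\pi(y)$ is the image of a
cell ending at $y$.
\end{enumerate}
By~(ii), a path ending at $\pi(y)$ has a unique lift ending at $y$. By~(i), the
lift starts at $*$ exactly when the original path does. By~(iii), the operations
defining $\partial_n$ correspond under this lifting. Thus, as matrices,
\begin{equation}\label{eq:pullback}
 \partial_n(y,w\circ\pi)=\partial_n(\pi(y),w).
\end{equation}

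\begin{lemma}\label{lem:cover}
For $\nu\ge1$, let $\Gamma_\nu$ be an abelian group and let $Q_\nu$ be a
$\Gamma_\nu$-graph of size at most $c$. Then there are an integer $m\ge1$ and a
$\Z^m$-graph of size at most $c$ that covers $Q_\nu$ for infinitely many $\nu$.
\end{lemma}

\begin{proof}
In each $Q_\nu$, choose representatives $y_0=*,y_1,\dots,y_r$ of the orbits of
vertices, and number the edges ending at them. After passing to a subsequence,
we may name these vertices and edges by a single finite set of \emph{labels},
in such a way that the target, the degree, and the orbit of the source of each
labelled edge do not depend on $\nu$. For an edge label $a$, write
\[
 s(a)=\gamma_{\nu,a}\,y_{i(a)},\qquad t(a)=y_{j(a)},
 \qquad \gamma_{\nu,a}\in\Gamma_\nu.
\]
If there are no edge labels, the graph on $y_0,\dots,y_r$ with the trivial action
of $\Z$ is a common covering. Otherwise, let $G\cong\Z^m$ be the free abelian
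group with a generator $g_a$ for each edge label $a$. Since $\Gamma_\nu$ is
abelian, there is a homomorphism $\rho_\nu\colon G\to\Gamma_\nu$ with
$\rho_\nu(g_a)=\gamma_{\nu,a}$.

There are countably many equations of the form
\begin{equation}\label{eq:labels}
 \rho_\nu(g)z=z',\qquad g\in G,\quad z,z'\text{ labels}.
\end{equation}
By a diagonal argument, we may assume that each of them either holds for all
large $\nu$ or fails for all large $\nu$. Define the vertices and edges of
$\widetilde Q$ to be the symbols $gz$, where $gz$ and $g'z'$ are identified if
$\rho_\nu(g)z=\rho_\nu(g')z'$ for all large $\nu$. Put
\[
 s(ga)=gg_a\,y_{i(a)},\qquad t(ga)=g\,y_{j(a)},\qquad \deg(ga)=\deg a.
\]
These maps respect the identifications, so $\widetilde Q$ is a $G$-graph.

Suppose that an edge $ga$ of $\widetilde Q$ ends at $y_j$. For large $\nu$, the
edge $\rho_\nu(g)a$ ends at $y_j$, and so it equals one of finitely many labelled
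edges. The corresponding equations~\eqref{eq:labels} cannot all fail for large
$\nu$. Hence the edges of $\widetilde Q$ ending at $y_j$ are exactly the labelled
edges with that target. In particular, $\widetilde Q$ has size at most $c$.

All the identifications in $\widetilde Q$ follow from finitely many of them.
Indeed, the stabilizer of each label is a subgroup of $\Z^m$, and is therefore
finitely generated. It suffices to take generators of these stabilizers,
together with one equation for each pair of labels in the same orbit. Thus
\[
 \pi_\nu(gz)=\rho_\nu(g)z
\]
is well defined for all large $\nu$. It satisfies~(i). It satisfies~(ii) at the
vertices $y_j$, and hence at all vertices by equivariance.

It also suffices to check~(iii) at the vertices $y_j$. Take a triangle
$(a,b;e)$ of $Q_\nu$ ending at $y_j$. By~(ii), lift $b$ and $e$ to edges
$\tilde b$ and $\tilde e$ ending at $y_j$, and lift $a$ to an edge $\tilde a$
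ending at $s(\tilde b)$. There are only finitely many possible triples
$(\tilde a,\tilde b,\tilde e)$, independently of $\nu$. For each triple with
$s(\tilde a)\ne s(\tilde e)$, the images of these two vertices are distinct for
all large $\nu$. Hence, for large $\nu$, every lifted triple is a triangle. The
same argument applies to bigons and loops.
\end{proof}

\section{The uniform bound}
\label{sec:bound}

We recall the basis theorem in the form that we need. Consider the ring
\[
 \Z\{T_1,\dots,T_u\}=\Z[T_{i,g}\mid 1\le i\le u,\ g\in\N^m],
\]
on which $\N^m$ acts by translating the second index. An ideal $I$ is a
\emph{perfect difference ideal} if it is stable under this action and if, for
$v\ge1$, the condition $g_1(f)\cdots g_v(f)\in I$ implies $f\in I$. The basis
theorem states that the ascending chain condition for perfect difference ideals
passes from a difference ring to a ring of difference polynomials over it in
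finitely many indeterminates~\cite[Section~2.5]{Levin}. Applied to $\Z$ with the
trivial action, it shows that $\Z\{T_1,\dots,T_u\}$ satisfies this condition.

\begin{lemma}\label{lem:basis}
Let $\Z^m$ act by translations on
\[
 C=\Z[T_{i,g}\mid 1\le i\le u,\ g\in\Z^m],
\]
and let $F_0,F_1,\dots$ be subsets of $C$. There is an integer $n_0$ with the
following property. If $K$ is a field with an action of $\Z^m$ and
$\varphi\colon C\to K$ is an equivariant homomorphism that vanishes on
$F_0,\dots,F_{n_0}$, then $\varphi$ vanishes on every $F_n$.
\end{lemma}

\begin{proof}
An equivariant homomorphism vanishes on an element if and only if it vanishes on
any one of its translates. We may therefore assume that all the $F_n$ lie in
$\Z\{T_1,\dots,T_u\}$. Let $I_n$ be the smallest perfect difference ideal of this
ring containing $F_0,\dots,F_n$, and choose $n_0$ at which the chain $(I_n)$
stabilizes. Since $K$ is a field on which $\Z^m$ acts by automorphisms, the
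kernel of $\varphi$ on $\Z\{T_1,\dots,T_u\}$ is a perfect difference ideal. If it
contains $F_0,\dots,F_{n_0}$, then it contains $I_{n_0}$, and hence every $F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no bound exists for some $\ell$. Then there are pairs
$(R_\nu,M_\nu)$ as in Section~\ref{sec:models} such that the numbers $\pd M_\nu$
are finite and tend to infinity. Let $K_\nu$, $\Gamma_\nu$, $Q_\nu$, and $w_\nu$
be the corresponding fields, groups, graphs, and functions from
Lemma~\ref{lem:graph}. By Lemma~\ref{lem:cover}, we may assume that a single
$\Z^m$-graph $\widetilde Q$ covers all the $Q_\nu$, by coverings
$(\rho_\nu,\pi_\nu)$. We let $\Z^m$ act on $K_\nu$ through $\rho_\nu$.

Let $\tau_1,\dots,\tau_u$ represent the orbits of cells of $\widetilde Q$, and
let $C$ be the ring in Lemma~\ref{lem:basis}. Define equivariant homomorphisms
\[
 \varphi_\nu\colon C\longrightarrow K_\nu,\qquad
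 \varphi_\nu(T_{i,g})=\rho_\nu(g)\bigl(w_\nu(\pi_\nu\tau_i)\bigr).
\]
For each cell $\tau$ of $\widetilde Q$, fix an expression $\tau=g\tau_i$ and put
$\widetilde w(\tau)=T_{i,g}$. The equivariance of $w_\nu$ and $\pi_\nu$ gives
\begin{equation}\label{eq:specialize}
 \varphi_\nu\circ\widetilde w=w_\nu\circ\pi_\nu.
\end{equation}

Let $y_1,\dots,y_r$ represent the orbits of vertices of $\widetilde Q$ other than
$*$, and put
\[
 D_n=\bigoplus_{j=1}^r\partial_n(y_j,\widetilde w),\qquad
 b_n=\sum_{j=1}^r\rank_CB_n(y_j).
\]
The matrices $D_n$ have entries in $C$ and do not depend on $\nu$.
By~\eqref{eq:pullback} and~\eqref{eq:specialize}, the matrices
$\varphi_\nu(D_n)$ are the differentials of the complex in~\eqref{eq:detect} for
$(R_\nu,M_\nu)$. Hence, for $n\ge0$,
\[
 n\le\pd M_\nu\quad\Longleftrightarrow\quad
 \rank\varphi_\nu(D_n)+\rank\varphi_\nu(D_{n+1})<b_n.
\]
Let $F_n\subseteq C$ be the set of minors of order $b_n$ of the block diagonal
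matrix $D_n\oplus D_{n+1}$, where a minor of order zero equals $1$. The last
equivalence becomes
\begin{equation}\label{eq:closed}
 n\le\pd M_\nu\quad\Longleftrightarrow\quad\varphi_\nu(F_n)=0.
\end{equation}

Take $n_0$ from Lemma~\ref{lem:basis}, and choose $\nu$ with $\pd M_\nu\ge n_0$.
By~\eqref{eq:closed}, the homomorphism $\varphi_\nu$ vanishes on
$F_0,\dots,F_{n_0}$. It therefore vanishes on every $F_n$, and
\eqref{eq:closed} gives $\pd M_\nu=\infty$. This contradiction proves that
$N(\ell)$ exists.

Finally, $R/J$ has length at most $\ell$ and $\gldim R=\pd(R/J)$, which gives the
last assertion.
\end{proof}

\begin{remark}
Only the length of $R$ on the right is bounded in Theorem~\ref{thm:main}. If the
lengths on both sides are at most $\ell$, then a right module of length at most
$\ell$ also has injective dimension at most $N(\ell)$ or infinite. To see this,
apply the theorem to its Pontryagin dual or its $k$-dual over the opposite ring.

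The proof gives no explicit value of $N(\ell)$. The commutativity of the Galois
groups is what allows us to take the group $\Z^m$ in Lemma~\ref{lem:cover}. For
arbitrary Galois groups, a free group would take its place, and the proofs of
Lemmas~\ref{lem:cover} and~\ref{lem:basis} would no longer apply.
\end{remark}

\end{document}
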